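# Exact ground states and tilting transitions at constant pressure of stiff chain molecules at surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stiff bead chains with mobile head groups on a flat substrate are analysed rigorously at constant spreading pressure. The model is that of Haas and Hilfer, with a steeper Lennard-Jones potential and a shorter cutoff. Neither a lattice nor a common tilt is assumed. For rigid chains and pressures around an explicit critical value, the ground state is proved to be a perfect crystal. It is untilted and hexagonal above this value. Below it, the chains tilt towards next nearest neighbours and the head lattice has an orthorhombic distortion. The transition is of second order, and laws for tilt and distortion are derived. The result covers all configurations of short chains, and all locally aligned configurations of chains of any length. A second limit is solved without restriction on the configurations, and there weakly corrugated chains tilt towards nearest neighbours. The local order survives finite stiffness and low positive temperature, uniformly in the system size.

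## I. Introduction

Amphiphilic molecules spread on water form Langmuir monolayers, whose condensed phases differ in the tilt of the hydrocarbon chains. The chains may stand upright (U), lean towards nearest neighbours (NN), or lean towards next nearest neighbours (NNN). Tilt is accompanied by a distortion of the hexagonal lattice [1]. The occurrence of these phases in chemically different films has motivated the study of coarse grained models.

Haas and Hilfer [2], following constant area work with Binder [3], simulated 144 chains of seven Lennard-Jones beads at constant pressure. They observed all three ordered states, a fluid state, and an orthorhombic distortion during tilting. The selection of the tilt direction was left unexplained. Later simulations with enlarged head groups produced detailed phase diagrams, including modulated phases [4,5]. The tilting transition appeared continuous in [4] and possibly of first order in a variant of the model [6].

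Ground states have been computed for smooth rods [7,8] and for beaded rods [9,10]. These calculations minimize the energy, mostly numerically, over lattices of parallel molecules. Landau theory relates the distortion to the square of the tilt, and the tilt direction to the sign of a sixfold anisotropy [1,11], but it leaves the coefficients undetermined. Rigorous crystallization theorems exist for point particles [12], for particles with planar orientations [13], and for packings of parallel strings of balls [14]. We know of none that yields a tilting transition.

The objective of this paper is twofold. First, we prove that the bead model crystallizes and determine the position, order and lattice distortion of its tilting transition. Second, we show that the corrugation of the chains selects the tilt direction, even when heads and tails have equal size.

That beaded chains tilt by hooking into each other is known from [3,4]. We also borrow two techniques: the saturated triangulation from the classical proof of Thue's theorem [15], and the addition of a null Lagrangian, as in work on the Cauchy–Born rule [16].

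## II. Model description

Each of the $N$ molecules is a straight chain of $n\ge2$ beads with spacing $d\le0.7$ and length $L=(n-1)d$. This is the limit of infinite bond stiffnesses in [2]. Finite stiffness is restored at the end of Section V.

Chain $a$ has a unit direction $u_a=(t_a,u_a^z)$ with $u^z_a\ge0$, so that $|t_a|=\sin\theta_a$ measures its tilt. Its midpoint projects to the point $x_a$ of the substrate. With $\nu=(n-1)/2$, the beads sit at

$$\big(x_a+i\,d\,t_a,\ (i+\nu)\,d\,u^z_a\big),\qquad i=-\nu,\dots,\nu. \tag{1}$$

Beads of different chains at squared distance $y$ interact through

$$W(y)=(y^{-\alpha}-1)^2-(y_c^{-\alpha}-1)^2\quad(y\le y_c),\qquad W(y)=0\quad(y>y_c). \tag{2}$$

Note that $W\ge-1$. The potential of [2] has $\alpha=3$ and $y_c=4$. Here $\alpha$ is large and $1<y_c\le3/2$ is fixed.

Let $U_{ab}$ be the interaction of chains $a$ and $b$. The enthalpy at spreading pressure $\Pi$ is

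$$H=\sum_{a<b}U_{ab}+\Pi A .$$

The periodic box of area $A$ may be any parallelogram whose widths exceed $4n$.

A configuration is called *aligned* if

$$L\,|u_a-u_b|\le\delta\qquad\text{whenever }|x_a-x_b|\le2 . \tag{3}$$

The number $\delta>0$ depends only on $n$ and is fixed in Section IV. Condition (3) admits arbitrary positions, vacancies and dislocations, every uniform tilt, and slowly varying tilt textures. **For $L\le\delta/2$ it is no restriction at all.** All configurations below are assumed aligned.

## III. Relation between the model and experiment

The potential varies over a range $1/\alpha$ in $y$. A bead therefore feels an axial displacement of a neighbouring chain over a distance $\alpha^{-1/2}$, and

$$b=d\sqrt\alpha$$

measures the corrugation of the chains. The simulations [2] have $b\approx1.2$.

Theorem 1 treats strongly corrugated chains, with $d$ fixed and $\alpha$ large. It includes the geometry $n=7$, $d=0.7$ of [2]. Theorem 2 treats every fixed $b$. Its chains are long compared with the axial range, but short compared with their diameter.

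Both regimes are idealizations, meant to isolate mechanisms. They do not reproduce numerical values. Formally setting $\alpha=3$ in Eq. (10) below gives a critical pressure near 900, whereas the extensible chains of [2] stand up near 30.

## IV. Calculation details

The constants $c,C>0$ depend only on $n$. Those implied by $O(\cdot)$ and $o(\cdot)$ may depend on every parameter held fixed as $\alpha\to\infty$. Four small numbers depending only on $n$ are used. We choose $\epsilon$ and $\delta_1$ first, then $\epsilon'$, and finally $\delta$.

Fix a reference spacing $r$, with $y_0=r^2\in[0.505,1]$, such that $\Pi$ is of exact order $\alpha y_0^{-2\alpha}$. Put $a_0=\sqrt3\,y_0/4$.

We triangulate the points $x_a$. Coinciding points can first be separated by an arbitrarily small shift. Add auxiliary points, each farther than $0.95r$ from all points already present, until no more fit. All circumradii of the resulting Delaunay triangulation are then at most $0.95r$.

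A triangle $D$ is *regular* if its vertices are chains and its sides lie between $(1-\epsilon')r$ and $(1+\epsilon)r$. Let $R_1,R_2,R_3$ be its side vectors, with sum zero, and put $y_k=|R_k|^2$ and $z_k=y_k-y_0$. Define the $2\times2$ matrix $M$ by $t_b-t_a=MR_k$ along each side. Set

$$e(D)=\tfrac12\sum_{\rm sides}U_{ab}+\Pi|D|,\qquad E(D)=e(D)+\kappa|D|\det M,$$

where $0\le\kappa\le Cd^2\Pi$. Let $N_{\rm irr}$ count the irregular triangles, and $N_{\rm tilt}$ the regular ones having a vertex with $L|t_a|>\delta$.

**Lemma 1.** *If $h=2\Pi a_0+O(\Pi/\alpha)$, then for large $\alpha$*

$$H-Nh\ \ge\sum_{D\ \rm regular}\big[E(D)-h/2\big]+c\,\Pi N_{\rm irr}-CN_{\rm tilt}. \tag{4}$$

*Proof.* Call two chains *close* if $|x_a-x_b|<(1-\epsilon')r$. By (3), they have two beads closer than $(1-\epsilon'/2)r$. Their energy therefore exceeds $\Pi$ by an exponentially large factor. We reserve half of it for later.

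There are twice as many triangles as vertices. Subtracting $h/2$ from each triangle thus leaves a credit $h$ for each auxiliary point. We share this credit among its triangles in proportion to their angles. Irregular triangles are of three kinds.

1. A side is a close pair. A quarter of its energy then exceeds $h/2+c\Pi$.
2. No side is a close pair, and a vertex is auxiliary. All sides are at least $0.95r$, so all angles lie in $[30^\circ,120^\circ]$. The area is at least $0.9a_0$ and the credit at least $h/12$. Together they exceed $h/2$ by $c\Pi$.
3. All vertices are chains, no side is a close pair, and one side exceeds $(1+\epsilon)r$. The largest angle lies in $[60^\circ,118^\circ]$. For $\epsilon'=0$ the area is then at least $a_0$, with equality only for the equilateral triangle of side $r$. By compactness, $|D|\ge(1+c)a_0$ for small $\epsilon'$.

Next consider interacting pairs that are not sides. Suppose all triangles within distance $L+4$ of $x_a$ are regular and not counted in $N_{\rm tilt}$. Chains other than the six neighbours of $a$ are then at distance at least $\sqrt3\,r(1-C\epsilon)>\sqrt{y_c}+\delta$, and do not interact with $a$. Hence every such pair lies near a triangle counted in $N_{\rm irr}$ or $N_{\rm tilt}$.

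Divide the box into cells of diameter about $1/2$. A cell with $m$ chains contains $m(m-1)/2$ close pairs. The number of pairs in question is therefore at most $C(N_{\rm irr}+N_{\rm tilt}+N_{\rm close})$. Each has energy at least $-n^2$. The reserved energy pays for the last term, and $c\Pi N_{\rm irr}$ for the first.

Finally, $|D|\det M=\frac12\sum t_a\times t_b$, summed over the oriented sides. Sides shared by two regular triangles cancel. Each remaining side borders an irregular triangle and contributes at most $\kappa|t_a-t_b|\le C\delta\Pi$, which is absorbed for small $\delta$. ∎

The next lemma shows that protruding beads cost area.

**Lemma 2.** *Let $D$ be regular. Suppose each side $k$ carries a bead pair at squared distance at most $y_k-q_k+\rho$, with $q_k,\rho\ge0$. Then*

$$e(D)-\Pi a_0\ge\frac{\Pi}{16}\sum_k(|z_k|+q_k)-\tfrac32\Pi\rho-O(\Pi/\alpha). \tag{5}$$

*Proof.* For $y<y_0$, (2) gives $W(y)\ge y_0^{-2\alpha}\alpha^2(1-y/y_0)^2-1$. Hence $W(y)\ge\Pi(y_0-y)_+-O(\Pi/\alpha)$ for all $y$. Also

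$$|D|=a_0+\tfrac{\sqrt3}{12}\sum z_k+O\big(\textstyle\sum z_k^2\big),$$

so that $|D|-a_0\ge\sum[(z_k)_+/8-(z_k)_-/6]$ for small $\epsilon$. The claim follows from the elementary inequality $\frac12(q-z)_++z_+/8-z_-/6\ge(|z|+q)/16$. ∎

Choosing among the end beads $i,j=\pm\nu$, we may take $q_k=L(|R_k\cdot t_a|+|R_k\cdot t_b|)$ and $\rho=2L^2$. This gives

$$e(D)-\Pi a_0\ge c\,\Pi\Big(\sum_k|z_k|+L\max_a|t_a|\Big)-C\Pi L^2-O(\Pi/\alpha). \tag{6}$$

For the rest of this section $d$ is fixed, and

$$y_0=1-d^2+O(1/\alpha),\qquad P=-W'(y_0),\qquad \Pi=2\sqrt3\,nP .$$

Thus $P$ is exponentially large in $\alpha$. Let $I(D)$ be $E(D)$ with only the bead pairs $i=j$ retained. For parallel chains it equals

$$I_\parallel(y)=\frac n2\sum_kW(y_k)+\Pi|D| .$$

Write $I_0=I_\parallel(y_0,y_0,y_0)$.

**Lemma 3.** *For a suitable $\kappa=Cd^2P$, every regular triangle with all $|t_a|\le0.8$ satisfies*

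$$I(D)\ge I_0+cP\Big(\sum z_k^2+d^2|M|^2\Big). \tag{7}$$

*If moreover all $|z_k|\le\alpha^{-2}$, then*

$$I(D)\ge I_\parallel(y)+cPd^2|M|^2. \tag{8}$$

*Proof.* Let $y_0+w_{ki}$ be the squared distance of the pair $(i,i)$ on side $k$. Since $|u^z_b-u^z_a|\le\frac43|t_b-t_a|$, Eq. (1) gives

$$\big|w_{ki}-z_k-2i\,d\,R_k\cdot MR_k\big|\le Cd^2|M|^2 . \tag{9}$$

By (3), $d|M|\le C\delta$. Hence $|w_{ki}|\le\epsilon_2:=C(\epsilon+\delta)$.

For $w\le y_0/\alpha$ we have $W''(y_0+w)\ge c\alpha P$. For larger $w$ we use $W\ge-1$ and $W(y_0)\le(\frac12+o(1))Py_0/\alpha$. Together these give, for $|w|\le\epsilon_2$,

$$W(y_0+w)-W(y_0)+Pw\ge cP\min(\alpha w^2,|w|)\ge cPw^2/\epsilon_2 .$$

Sum over $i$ and $k$. The terms odd in $i$ cancel. The terms linear in $z_k$ cancel against those of $\Pi|D|$, by the choice of $\Pi$. Let $S$ be the symmetric part of $M$. Using $\det M\ge\frac12|M|^2-|S|^2$ and taking $\kappa/(d^2P)$ large, we obtain

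$$I(D)-I_0\ge\frac{cP}{\epsilon_2}\sum w_{ki}^2-CP\Big(\sum z_k^2+d^2|S|^2\Big)+Pd^2|M|^2 .$$

The three numbers $R_k\cdot MR_k$ determine $S$. So (9) with $i=\pm\nu$ yields

$$\sum z_k^2+d^2|S|^2\le C\sum w_{ki}^2+C\delta^2d^2|M|^2 .$$

For small $\epsilon$ and $\delta$ this proves (7). For (8), expand $W$ about $y_k$ instead of $y_0$ and leave $|D|$ unexpanded. This changes $P$ by a factor $1+o(1)$ and removes the terms in $z_k$. ∎

**Lemma 4.** *Fix $B$. For large $\alpha$, every regular triangle with $E(D)\le I_0+B$ has $z_k,M=O(P^{-1/2})$ and $t_a=O(1/\alpha)$.*

*Proof.* Note that $I_0-\Pi a_0=O(\Pi/\alpha)$. Suppose first that some $|t_a|>0.8$.

If $L\le\delta_1$, then (6) and $\kappa|D||\det M|\le C\Pi L^2$ give $E(D)-\Pi a_0\ge c\Pi L$. This is a contradiction.

If $L>\delta_1$, some side has $|R_k\cdot t_a|\ge0.48$. By (3), a pair $(i,i\pm1)$ on this side has squared distance at most

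$$y_k+d^2-0.96d+C\delta\le y_k-d/4+C\delta .$$

Lemma 2 with $\rho=C\delta$ gives $E(D)-\Pi a_0\ge\Pi(d/64-C\delta)-O(\Pi/\alpha)$. Since $d>\delta_1/n$, this is again a contradiction for small $\delta$.

Thus (7) applies, and together with $W\ge-1$ it bounds $z_k$ and $M$. Each pair $(i,i\pm1)$ must also have bounded energy, hence squared distance at least $1-O(1/\alpha)$. These squared distances are $y_0+d^2\pm2dR_k\cdot t_a+O(P^{-1/2})$. Therefore $t_a=O(1/\alpha)$. ∎

None of the lower bounds in this paper changes if $W$ is capped, that is, replaced by $\hat W=\min(W,W(0.1))$.

## V. Results

We begin with strongly corrugated chains. The inflection point of $W$ lies at $y_*=[(2\alpha+1)/(\alpha+1)]^{1/\alpha}$. Define

$$\Pi_c=-2\sqrt3\,\big[\,nW'(y_*-d^2)+2(n-1)W'(y_*)\,\big]. \tag{10}$$

**Theorem 1.** *Fix $n$, $d$, a cutoff $y_c<1+3d^2$, and $Q>1$. For all sufficiently large $\alpha$ and all $\Pi\in[\Pi_c/Q,\,Q\Pi_c]$, the following statements hold.*

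*(a) There is a number $h(\Pi)$ such that $H\ge Nh$ for every $N$, every box and every aligned configuration. Equality holds exactly for one crystal of parallel chains, unique up to motions of the plane.*

*(b) For $\Pi\ge\Pi_c$ this crystal is hexagonal and untilted.*

*(c) For $\Pi<\Pi_c$ it is centred rectangular with NNN tilt. The two neighbours perpendicular to the tilt are at distance $a_1$, and the other four at distance $a_2>a_1$. Put $\omega=(\Pi_c/\Pi)^{(1-d^2)/2}$ and $\phi=\alpha d\sqrt{3(1-d^2)}\,\sin\theta$. Then, as $\alpha\to\infty$,*

$$\cosh\phi=\omega+o(1),\qquad \frac{a_2}{a_1}-1=\frac{\sqrt3\,(n-1)(\cosh\phi-1)}{\omega^2\,\Pi}\,\big(1+o(1)\big). \tag{11}$$

*(d) The transition is of second order. Both $\sin^2\theta$ and the distortion vanish linearly in $\Pi_c-\Pi$. The area is continuous and the compressibility jumps.*

*Proof.* Define $y_0<1$ by $\Pi=-2\sqrt3\,nW'(y_0)$. Since $y_*=1+(\ln2+o(1))/\alpha$, we find

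$$y_0+d^2=1+\frac{\ln2\omega+o(1)}{\alpha}.$$

Lemmas 3 and 4 therefore apply.

*Step 1: reduction to parallel chains.* Fix a large $B$ and consider a regular triangle with $E(D)\le I_0+B$. By Lemma 4, pairs with $|i-j|\ge2$ lie beyond the cutoff. Let $\bar t$ be the mean tilt of its vertices, and put $\phi_k=2\alpha d\,R_k\cdot\bar t$. These numbers are bounded and satisfy

$$\phi_1+\phi_2+\phi_3=0 .$$

For parallel chains $E(D)$ equals

$$F(y,\phi)=I_\parallel(y)+\frac{n-1}2\sum_k\sum_\pm W\big(y_k+d^2\pm\phi_k/\alpha\big), \tag{12}$$

and $2F$ is the enthalpy per chain of the corresponding crystal. Put $\tau_k=\partial F/\partial\phi_k$.

For nonparallel chains, let $\tilde R$ join the two midpoints in space, and let $\bar u=(u_a+u_b)/2$. The pairs with $j-i=\pm1$ are separated by

$$\tilde R\pm d\,\bar u+\mu d\,(u_b-u_a),\qquad \mu=(i+j)/2 .$$

The values of $\mu$ are symmetric about zero, so the terms linear in $\mu$ cancel in the energy. Furthermore,

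$$|\tilde R|^2+d^2|\bar u|^2=y_k+d^2+O(|M|^2),\qquad 2\alpha d\,\tilde R\cdot\bar u=\phi_k+O(\alpha|M|).$$

These pairs therefore contribute their value in (12), up to an error $O(\alpha|M|\sum|\tau_k|+\alpha^2|M|^2)$. Combining this with (8) and completing the square gives

$$E(D)\ge\tilde F(y,\phi)+cPd^2|M|^2,\qquad \tilde F=F-\gamma\sum\tau_k^2, \tag{13}$$

where $\gamma=O(\alpha^2/P)$ is exponentially small.

*Step 2: minimization of $\tilde F$.* Put $\sigma_k=\cosh\phi_k-1$, and let $s_1,s_2,s_3$ be the elementary symmetric polynomials of the $\sigma_k$. We minimize over $|\alpha z_k|\le1$ and $s_1\le s_{\max}$. The constant $s_{\max}$ is taken large enough to include all triangles of Step 1.

In the variables $\alpha z_k$, the function $I_\parallel$ is stationary at zero, with Hessian at least $cP/\alpha$. The rest of $\tilde F$ is analytic and uniformly bounded in a fixed complex neighbourhood. By the implicit function theorem there is a unique minimizer in $z$. It is exponentially small and analytic in the $\phi_k$. Let $I_0+f(\phi)$ be the minimum value. Uniformly in that neighbourhood,

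$$f=\text{const}+\frac{n-1}{2\omega^2}\sum_k(\cosh\phi_k-\omega)^2+o(1).$$

The function $f$ is symmetric, and even in each $\phi_k$. It is thus an analytic function of $s_1,s_2,s_3$, and the convergence extends to derivatives.

For $\sum\phi_k=0$ one has $\sum\cosh^2\phi_k=1+2\prod\cosh\phi_k$, which is equivalent to $s_1^2=4s_2+2s_3$. Eliminating $s_2$ yields

$$f=\text{const}+\frac{n-1}{2\omega^2}\Big[\tfrac12\big(s_1-2(\omega-1)\big)^2+s_3\Big]+o(1). \tag{14}$$

For large $\alpha$, therefore, $\partial f/\partial s_3>0$ and $f(s_1,0)$ is strictly convex.

Each level set of $s_1$ in the plane $\sum\phi_k=0$ is connected and contains points with $s_3=0$. The minimum is thus attained at $s_3=0$ and at a unique $s_1=2(\omega-1)_++o(1)$. Up to permutations, the minimizer has

$$(\phi_1,\phi_2,\phi_3)=(\phi_1,-\phi_1,0),\qquad y_1=y_2 .$$

Here $\tau_3=0$ and $\tau_2=-\tau_1$. Stationarity along $(1,-1,0)$ reads $\tau_1(1-2\gamma\,\partial\tau_1/\partial\phi_1)=0$, so $\tau_1=0$ as well. Hence $\tilde F=F$ at the minimizer. Since $\tilde F\le F$ everywhere, the two functions have the same minimum and the same minimizers. Call the minimum $h/2$. It equals $I_0+O(1)$, with a bound independent of $B$.

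*Step 3: the whole monolayer.* By (13), every regular triangle has $E(D)\ge h/2$. By Lemma 4, those counted in $N_{\rm tilt}$ have $E(D)>I_0+B$. For large $B$, Lemma 1 gives

$$H-Nh\ge\tfrac12\sum_{D\ \rm regular}\big[E(D)-h/2\big]+c\,\Pi N_{\rm irr}. \tag{15}$$

Equality in $H\ge Nh$ forces all triangles to be regular and optimal, with $M=0$. All chains are then parallel.

If the tilt vanishes, the triangles are congruent and equilateral. Otherwise they are congruent and isosceles, with base perpendicular to the tilt. In both cases adjacent triangles are point reflections of each other, so they form a lattice. This lattice attains $H=Nh$, which proves (a).

*Step 4: critical pressure.* The untilted crystal has squared spacing $y_u$ given by

$$\Pi=-2\sqrt3\,\big[nW'(y_u)+2(n-1)W'(y_u+d^2)\big],$$

and $y_u$ decreases strictly with $\Pi$. At $s_1=0$, the derivative $\partial f/\partial s_1$ is a positive multiple of $W''(y_u+d^2)$. By convexity, the untilted state is optimal exactly when $y_u+d^2\le y_*$, that is, when $\Pi\ge\Pi_c$.

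The zero of $W''$ is simple. Below $\Pi_c$, the optimal $s_1$ therefore grows linearly in $\Pi_c-\Pi$, and $h$ departs quadratically from the untilted branch. This proves (b), and (d) apart from the distortion.

*Step 5: tilt and distortion.* We have $\phi_1=\phi\,(1+o(1))$ and $s_1=2\sigma_1$, which gives the first formula in (11). Put $Y(\varphi)=\sum_\pm W'(y_0+d^2\pm\varphi/\alpha)$. Subtracting $\partial F/\partial y_3=0$ from $\partial F/\partial y_1=0$ gives

$$nW''(y_0)(y_1-y_3)(1+o(1))=(n-1)\,[Y(0)-Y(\phi_1)].$$

Now $Y/\alpha=2\cosh\varphi/\omega-\cosh2\varphi/\omega^2+o(1)$, with convergence of derivatives. Using $\sigma_1=\omega-1+o(1)$, the bracket equals $2\alpha\sigma_1\omega^{-2}(1+o(1))$. Also $nW''(y_0)=\alpha\Pi(1+o(1))/(\sqrt3\,y_0)$. Since $y_1=a_2^2$ and $y_3=a_1^2$, the second formula follows. ∎

We turn to arbitrary corrugation. Let $v(\xi)=e^{-2\xi}-2e^{-\xi}$. For $b,p>0$ define

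$$G(\eta)=\min_\xi\Big[\sum_{l\in\mathbb Z}v(\xi+2bl\eta+b^2l^2)+p\,\xi\Big],\qquad g=\min_{\eta_1+\eta_2+\eta_3=0}\ \sum_kG(\eta_k). \tag{16}$$

The bracket has the form $S_2e^{-2\xi}-2S_1e^{-\xi}+p\xi$ with $S_1,S_2>0$. It has a unique minimizer $\xi(\eta)$.

**Theorem 2.** *Let $d=b/\sqrt\alpha$ and $\Pi=2\sqrt3\,\alpha np$. Let $h$ be the infimum of $H/N$ over all $N$, all boxes and all configurations. Then*

$$\lim_{n\to\infty}\ \limsup_{\alpha\to\infty}\ \Big|\frac{h-\sqrt3\,\Pi/2}{n}-g\Big|=0 .$$

*Moreover, for each $\zeta>0$ there is $\gamma_0>0$ with the following property, for $n$ large and then $\alpha$ large. If $H/N\le h+\gamma_0n$, all but $\zeta N$ chains have a nearly regular hexagon of neighbours such that:*

- *on three alternate bonds $R_k$, the values $\eta_k=\sqrt\alpha\,R_k\cdot t_a$ are within $\zeta$ of a minimizer in (16);*
- *$\alpha(|R_k|^2-1)$ is within $\zeta$ of $\xi(\eta_k)$.*

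*Proof.* For large $\alpha$, condition (3) is void and $N_{\rm tilt}=0$. Apply Lemma 1 with $y_0=1$, $\kappa=0$ and $2\Pi a_0$ in place of $h$.

Call a regular triangle *bounded* if $\alpha|z_k|\le B$ and $\sqrt\alpha\,|t_a|\le B$. By (4) and (6), every other triangle contributes more than any prescribed constant, once $B$ and then $\alpha$ are large.

For a bounded triangle, $e(D)-\Pi a_0=\frac12\sum_{\rm sides}\Phi+o(1)$, where

$$\Phi=\sum_{i,j}v\big(\xi+2b(j\eta'-i\eta)+b^2(j-i)^2\big)+np\,\xi .$$

Here $\xi=\alpha z_k$, $\eta=\sqrt\alpha\,R_k\cdot t_a$ and $\eta'=\sqrt\alpha\,R_k\cdot t_b$. Put $\xi_i=\xi+2bi(\eta'-\eta)$, whose mean over $i$ is $\xi$. Then

$$\Phi=\sum_i\Big[\sum_{l:\,|i+l|\le\nu}v(\xi_i+2bl\eta'+b^2l^2)+p\,\xi_i\Big]\ge nG_n(\eta'). \tag{17}$$

Here $G_n$ is the average over $i$ of the minimum of the bracket. It is an even function. By symmetry, also $\Phi\ge nG_n(\eta)$.

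We need two properties of $G_n$. First, let $\mu\ge0$ be the maximum of $-2bl\eta-b^2l^2$ over the range of $l$ in a row. Then $S_2\ge e^{2\mu}$ and $S_1\le C_be^{\mu}$, so the row minimum is at least $p\mu-C_{b,p}$. All rows but one have $\mu\ge2b|\eta|-b^2$. Thus

$$G_n(\eta)\ge pb|\eta|-C'_{b,p}$$

uniformly in $n$. Second, the sums $S_1,S_2$ converge for rows far from the chain ends, so $G_n\to G$ locally uniformly. The minima and near-minimizers of $\sum G_n(\eta_k)$ therefore converge to those of (16).

Use $\Phi\ge\frac n2[G_n(\eta)+G_n(\eta')]$ and assign each half to its own chain. A chain surrounded by bounded triangles receives at least $n\sum_kG_n(\eta_k)-o(1)$, with $\sum\eta_k=o(1)$. Any other chain is a vertex of a triangle that is not bounded, whose contribution covers the deficit. This proves the lower bound on $h$.

For the upper bound, take a crystal of parallel chains with $\eta_k$ optimal and $y_k=1+\xi(\eta_k)/\alpha$. For it, $\Phi/n\to G(\eta_k)$.

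Finally, if $\gamma_0$ is small, these inequalities are nearly saturated at most chains. Their $\eta_k$ are then close to a minimizer. In (17), written with the chain's own $\eta$, more than half of the $\xi_i$ are close to $\xi(\eta)$. This includes some pair $\pm i$, so $\xi=(\xi_i+\xi_{-i})/2$ is close to $\xi(\eta)$ too. ∎

For weak corrugation, problem (16) selects the other tilt direction.

**Proposition 3.** *Let $p=4\pi^2\sqrt{2\pi}\,\lambda\,b^{-3}e^{-\pi^2/2b^2}$ with fixed $\lambda>0$, and let $b$ be sufficiently small.*

*For $\lambda>1$ the only minimizer in (16) is zero. For $\lambda<1$ every minimizer has the NN form $(2\eta,-\eta,-\eta)$ with $\eta>0$, up to sign and order. As $b\to0$, the number $2\pi\eta/b$ tends to the unique $\psi\in(0,2\pi/3)$ satisfying*

$$\sin2\psi+\sin\psi=3\lambda\psi .$$

*The bond along the tilt is longer than the other two by the fraction $\frac38\sin^2\theta\,(1+o(1))$.*

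*Proof.* Put $\varphi=2\pi\eta/b$ and $q=e^{-\pi^2/2b^2}$. Poisson summation gives

$$S_1=\frac{\sqrt\pi}{b}e^{\eta^2}\big[1+O(q^2)\big],\qquad S_2=\frac{\sqrt{\pi/2}}{b}e^{2\eta^2}\big[1+2q\cos\varphi+O(q^4)\big].$$

Substitute $\xi=\eta^2+X$ and perturb about $e^{-X}=\sqrt2$. This yields $\xi(\eta)=\eta^2+\text{const}+O(q)$ and

$$G=\text{const}+\frac{2\sqrt{2\pi}\,q}{b}\Big[\frac\lambda2\varphi^2+\cos\varphi+o(1)\Big]. \tag{18}$$

The error is even, periodic and uniformly small in a complex strip. For $\lambda>1$ the bracket is minimal only at $\varphi=0$.

Let $\lambda<1$. On the plane $\sum\varphi_k=0$, the sum $\sum\cos\varphi_k$ attains its absolute minimum $-3/2$ at $(4\pi/3,-2\pi/3,-2\pi/3)$. Minimizers therefore lie, up to $o(1)$, in the disc bounded by the circle through this point. In that disc $|\varphi_k|\le4\pi/3$.

Write the bracket in (18) as $\Gamma(\varphi^2)$. On a circle $\sum\varphi_k^2=\text{const}$, the first two elementary symmetric polynomials of the $\varphi_k^2$ are fixed. The third is $s=(\varphi_1\varphi_2\varphi_3)^2$. Differentiating the cubic whose roots are the $\varphi_k^2$ gives

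$$\frac{d}{ds}\sum_k\Gamma(\varphi_k^2)=\sum_k\frac{\Gamma'(\varphi_k^2)}{\prod_{l\ne k}(\varphi_k^2-\varphi_l^2)} .$$

This divided difference equals $\frac12\Gamma'''$ at an intermediate point. As $b\to0$,

$$\Gamma'''\to-\frac{(3-\varphi^2)\sin\varphi-3\varphi\cos\varphi}{8\varphi^5}.$$

The numerator vanishes at zero and has derivative $\varphi(\sin\varphi-\varphi\cos\varphi)$, which is positive for $0<\varphi\le4.4$. At $\varphi=0$ the limit is $-1/120$. Thus $\Gamma'''<0$ throughout the relevant range, and the optimum has maximal $s$. This means that two of the $\varphi_k$ coincide, which is the NN form.

It remains to minimize $3\lambda\psi^2+\cos2\psi+2\cos\psi$. The function $(\sin2\psi+\sin\psi)/3\psi$ decreases from 1 to 0 on $(0,2\pi/3)$, so the minimizer is the stated root. The distortion follows from $\xi(2\eta)-\xi(\eta)=3\eta^2+O(q)$ and $\sin^2\theta=4\eta^2/\alpha$. ∎

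We finally restore flexibility and temperature. Give the chains the FENE and bond angle potentials of [2], with rest length $d$, maximal extension less than $d$, and both force constants at least $K$. Keep the beads above the substrate.

To each chain associate its *straightened* copy, which has the same head and the direction of the first bond. Consider the isobaric Gibbs measure with fluctuating rectangular box and $N=2k^2$ chains, on configurations whose straightened copy is aligned. Let $\hat H$ be the enthalpy of this copy, computed with $\hat W$.

**Proposition 4.** *Fix the other parameters, and let $h'$ be the enthalpy per chain of a U, NN or NNN crystal found above. For each $\zeta>0$, for $K$ large and then $T$ small, $\hat H\le N(h'+\zeta)$ holds with probability at least $1-e^{-N}$ for all large $N$.*

*Proof.* Constants may now depend on all fixed parameters. Measure the intrachain energy from that of a straight chain, and call the total enthalpy $H_f$. Let $\ell_a$ be the largest displacement of a bead under straightening. Let $m_a\ge1$ count the heads within a fixed distance of head $a$, large enough to cover all its interactions.

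The intrachain energy is at least $cK\ell_a^2-C\ell_a$. The function $\hat W$ is Lipschitz in the distance. Hence

$$H_f\ge\hat H+\sum_{\rm head\ pairs}(W-\hat W)+\sum_a(cK\ell_a^2-C\ell_am_a).$$

Among $m\gg1$ heads in a unit square, at least $m/2$ pairs are closer than $Cm^{-1/2}$. It follows that $\sum m_a^2\le CN+C\sum(W-\hat W)$. Completing the square in $\ell_a$ gives $H_f\ge\hat H-CN/K$ for large $K$. The same count gives $H_f\ge\Pi A-CN$.

For labelled chains, the last bound implies $Z(1)\le C^NN!$ for the partition function at unit temperature. Displacing all coordinates of the crystal by at most $T$ gives

$$Z(T)\ge N!\,(cT)^{3nN}e^{-N(h'/T+C)},$$

with constants that now depend on $K$. The probability of $H_f\ge N(h'+\zeta/2)$ is therefore at most

$$\exp\big[-N\big(\zeta/2T-C\ln(1/T)\big)\big].$$

This is less than $e^{-N}$ for small $T$. ∎

In the setting of Theorem 1, inequality (15) and compactness now show that all but an arbitrarily small fraction of the triangles are arbitrarily close to the optimal one. In particular they carry its tilt and its distortion. In the setting of Proposition 3, the corresponding conclusion follows from Theorem 2. The thresholds for $K$ and $T$ do not depend on $N$.

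## VI. Discussion

The three ordered states observed in [2] have been derived from the pair potential, without a lattice ansatz. For strongly corrugated rigid chains, the tilting transition is proved to be continuous at zero temperature, at the pressure (10). The head lattice stretches along the tilt according to (11). Only a deformable box can accommodate this state exactly.

The tilt direction results from a frustration. Each bond prefers a nonzero axial shift, but the three shifts around a triangle must add up to zero. If the corrugation is sharp, two bonds take their preferred shift and the third remains unshifted. This gives NNN tilt, in line with the neighbour counting of [5,8]. If the corrugation is weak and sinusoidal, all three bonds share the mismatch, which gives NN tilt. This second mechanism needs no enlarged head group, in contrast to that of [8]. The chains of [2] lie between the two regimes. This makes the appearance of both directions there plausible, but does not prove it.

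Several questions remain open. The theorems require a steep potential and do not reach $\alpha=3$. For long chains, Theorem 1 assumes the local alignment (3). At positive temperature we have proved local order uniformly in $N$, but neither long range order nor a sharp transition. The fluid phase and the surface modulation of soft chains seen in [2] lie outside the present analysis.
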